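\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{remark}[proposition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\W}{\mathfrak W}
\newcommand{\EC}{E_{\mathcal C}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\jx}{\langle x\rangle}
\newcommand{\av}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1: #2}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{Space-time bounds without regularity loss for large semi-linear waves about a Schwarzschild black hole}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
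\maketitle

\begin{abstract}
We study the defocusing equation $\Box\tilde\phi=|\tilde\phi|^{p-1}\tilde\phi$ outside a Schwarzschild black hole and on warped products with a surface of trapped geodesics. Blue and Soffer bounded the conformal charge and the space-time $L^4$ norm, with a loss of $\varepsilon$ angular derivatives, for linear waves and, on warped products, for small solutions with $8/3<p<3$. We prove
\[
\int|\tilde\phi|^4\,d^4\mathrm{vol}\le C(\cE+\cE^2),
\]
where $\cE$ is a weighted energy of the data, with no smallness and no additional regularity. This holds for every $p>1$ on a class of warped products and for every $p\ge4/3$ on the Schwarzschild exterior, where the remaining powers are covered for small energy. The powers $p<2$ are reached by an interaction Morawetz estimate on null cones.

We also bound the conformal charge of large solutions, losing only a logarithm of an angular derivative. On the Schwarzschild exterior this estimate holds for $3\le p<5$ and fails for $1<p<3$.
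\end{abstract}

\section{Introduction}

Outside a static, spherically symmetric black hole of mass $M>0$, space-time is the region $t\in\R$, $r>2M$, $\omega\in S^2$, with the pseudo-metric
\[
ds^2=-D\,dt^2+D^{-1}dr^2+r^2d\omega^2,\qquad D=1-2M/r .
\]
A light ray in this region escapes to infinity, falls through the horizon $r=2M$, or approaches the photon sphere $r=3M$. High frequency waves can follow rays of the last kind for a long time \cite{Ral,Sb}, so uniform decay of the local energy costs derivatives. Much of the interest in decay estimates comes from the stability problem, in which they must survive nonlinear interactions. The simplest model in which this can be tested for large solutions is
\begin{equation}\label{eGeom}
\Box\tilde\phi=|\tilde\phi|^{p-1}\tilde\phi,\qquad p>1,
\end{equation}
for a real function $\tilde\phi$.

Let $x=r_*$ be the tortoise coordinate and let $\phi=r\tilde\phi$. With $\Delta$ and $\nabla$ acting in the angular variables, \eqref{eGeom} becomes
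\begin{equation}\label{eNLW}
\phi_{tt}-\phi_{xx}+V\phi-V_L\Delta\phi+f|\phi|^{p-1}\phi=0,
\end{equation}
with potentials given in section \ref{sSetup}. The energy and the conformal charge are
\begin{gather*}
E=\int e\,dx\,d\omega,\qquad e=\tfrac12\big(\phi_t^2+\phi_x^2+V\phi^2+V_L|\nabla\phi|^2\big)+\tfrac1{p+1}f|\phi|^{p+1},\\
\EC(t)=E+\int\big((t^2+x^2)e+2tx\,\phi_t\phi_x\big)\,dx\,d\omega .
\end{gather*}
We write $E_0$ for the quadratic part of $E$ and $L=(1-\Delta)^{1/2}$. The data are measured by
\[
\cE=\EC(0)+\int D\,\phi(0)^2\,dx\,d\omega .
\]
By Hardy's inequality the second term is controlled by the first if $\phi(0)$ vanishes at spatial infinity.

The conformal charge was used on this background by Blue and Sterbenz \cite{BSt} and by Dafermos and Rodnianski \cite{DR1}. Blue and Soffer \cite{BS} reduced the loss of regularity to $\varepsilon$ derivatives. For linear waves they proved
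\begin{equation}\label{eBS}
\sup_t\EC(t)+\Big(\int|\tilde\phi|^4\,d^4\mathrm{vol}\Big)^{1/2}\le C\big(\EC(0)+E_0[L^\varepsilon\phi](0)\big).
\end{equation}
On certain warped products, but not on the Schwarzschild exterior, they extended \eqref{eBS} to small solutions of \eqref{eGeom} with $8/3<p<3$. For linear local energy decay the loss was later reduced to a logarithm \cite{BH,MMTT}.

For large solutions, Blue and Soffer \cite{BS2} proved integrated local decay on warped products and, subject to a numerically checked condition, on the Schwarzschild exterior with $p=3$. Mei, Wei and Yang \cite{MWY1,MWY2} proved energy decay and sharp pointwise decay on the Schwarzschild exterior for $(1+\sqrt{17})/2<p<5$. Their estimates imply an $L^4$ bound in that range, for data with additional derivatives. In Minkowski space, weighted energy estimates and decay of the potential energy are known down to $p>1$, by work of Yang \cite{Y} and of Wei and Yang \cite{WY}.

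Our first result needs only one derivative of the data.

\begin{proposition}\label{PSchw}
Let $p\ge4/3$, and let $\tilde\phi$ solve \eqref{eGeom} on the Schwarzschild exterior for $t$ in an interval $I\ni0$. Then
\begin{equation}\label{eMain}
\int_{\{t\in I\}}|\tilde\phi|^4\,d^4\mathrm{vol}\le C(\cE+\cE^2),
\end{equation}
where $C$ depends only on $p$ and $M$. For $1<p<4/3$ the same estimate holds if $E$ is below a positive constant depending only on $p$ and $M$.
\end{proposition}

For $p<5$ solutions are global and one takes $I=\R$. For $p\ge5$, \eqref{eMain} is a uniform bound on any interval of existence.

The Riemannian analogue of the photon sphere is the neck of a warped product $dx^2+r(x)^2d\omega^2$ over a compact surface. In this setting no power is excluded.

\begin{proposition}\label{PWarp}
On a warped product satisfying conditions \ref{C1}--\ref{C3} of section \ref{sSetup}, estimate \eqref{eMain} holds for every $p>1$ and every solution of \eqref{eGeom}, with $C$ depending only on $p$ and the manifold.
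\end{proposition}

These results do not pass through a bound on the conformal charge, which may grow. The other half of \eqref{eBS} extends to large data as follows.

\begin{proposition}\label{PConf}
Consider either the Schwarzschild exterior with $3\le p<5$, or a warped product as above with $1<p<5$ on which the trapping terms $2V+xV'$, $2V_L+xV_L'$ and $2f+xf'$ are non-positive outside a compact set. Then every solution satisfies
\begin{equation}\label{eConf}
\sup_{t\in\R}\EC(t)\le C(E)\big(\cE+E_0[(\log L)\phi](0)\big),
\end{equation}
with $C(\cdot)$ non-decreasing. On the Schwarzschild exterior, \eqref{eConf} is false for every $1<p<3$.
\end{proposition}

We do not know whether smallness can be removed on the Schwarzschild exterior for $1<p<4/3$; it is used only in the local decay estimate. We do not treat \eqref{eConf} for $p\ge5$. Our class of warped products also differs from that of \cite{BS}. We require that $V$ and $V_L$ peak at the same point and that the higher derivatives of $r$ be controlled, while Proposition \ref{PWarp} needs no relation between $p$ and the growth of $r$.

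The main difficulty lies at spatial infinity when $p$ is close to $1$. The weighted estimates of \cite{DR2,Y} give the potential energy at distance $R$ a bound of about $R^{1-p}$, and a wave stays at that distance for a time of order $R$. Almost a full power of $R$ must be gained. We obtain it from the fact that, between successive null cones, energy moves in the angular variables like a two dimensional Galilean fluid. This observation goes back to Susskind \cite{Sus}. It lets us adapt the interaction Morawetz estimates for Schr\"odinger equations \cite{CKSTT,CGT,PV}. (Dodson \cite{Dod} used a different interaction functional for waves, on slices of constant $t$.) We convert the result into an $L^4$ bound by a Calder\'on--Zygmund stopping time argument on boosted boxes. We know of no earlier $L^4$ bound for $p$ near $1$, even in Minkowski space.

Section \ref{sSetup} fixes the geometry, section \ref{sDens} records the energy identities, and section \ref{sNorms} collects standard inequalities. Local decay is proven in section \ref{sLoc} with an explicit multiplier. In section \ref{sRad} we add radial weights and prove \eqref{eMain} for $p\ge2$. Section \ref{sAng} contains the interaction estimate and the case $p<2$. In section \ref{sTemp} we prove Proposition \ref{PConf}, using two lemmas from the appendix.

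\section{Setup}\label{sSetup}

Both geometries have the form $ds^2=D(x)(-dt^2+dx^2)+r(x)^2d\omega^2$ on $\R\times\R\times\W$, where $(\W,d\omega^2)$ is a closed surface. The potentials in \eqref{eNLW} and the integral to be estimated are
\[
V=\frac{r''}r,\qquad V_L=\frac D{r^2},\qquad f=Dr^{1-p},\qquad
\int|\tilde\phi|^4\,d^4\mathrm{vol}=\int V_L\phi^4\,dx\,d\omega\,dt .
\]
On the Schwarzschild exterior, $\W=S^2$, $r'=D=1-2M/r$ and $r(0)=3M$, so $V=2MDr^{-3}$. On a warped product $D=1$ and, with $\jx=(1+x^2)^{1/2}$, we assume the following.
\begin{enumerate}
\item\label{C1} The function $r$ is smooth, positive and convex, with $r'(0)=0$ and $r''(0)>0$.
\item\label{C2} We have $xV'\le0$ everywhere and, for each $\gamma<2$, $\gamma V+xV'\le0$ outside a compact set.
\item\label{C3} For each $j\ge1$, $|r^{(j)}|\le C_j\jx^{-j}r$.
\end{enumerate}
Examples are $r=(1+x^2)^{k/2}$ for $1\le k\le3$. In both geometries, $-xV_L'$ is comparable to $x^2$ on compact sets.

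We call the end $x\to-\infty$ of the Schwarzschild exterior the \emph{horizon}. There $V$, $V_L$ and $f$ are comparable to $e^{x/2M}$. Every other end is called \emph{open}. At an open end,
\begin{equation}\label{eSymb}
r\gtrsim|x|,\qquad |V_L^{(j)}|\lesssim|x|^{-j}V_L,\qquad |f^{(j)}|\lesssim|x|^{-j}f,\qquad |V^{(j)}|\lesssim|x|^{-2-j}.
\end{equation}

\begin{definition}
An exponent $\gamma>0$ is \emph{admissible} at an end if $\gamma W+xW'\le0$ near that end for each of $W=V,V_L,f$.
\end{definition}

\begin{lemma}\label{lAdm}
Every $\gamma>0$ is admissible at the horizon, and every $0<\gamma<\min(2,p-1)$ is admissible at an open end. On the Schwarzschild exterior with $p\ge3$, $\gamma=2$ is admissible at both ends.
\end{lemma}
\begin{proof}
On a warped product, convexity gives $xr'\ge r-r(0)$, so $\liminf xr'/r\ge1$. This deals with $V_L$ and $f$, and condition \ref{C2} deals with $V$. On the Schwarzschild exterior each $W$ is a multiple of $Dr^{-k}$, with $k=3$, $2$ or $p-1$. Thus $W'/W=2Mr^{-2}-kD/r$, which tends to $1/2M$ at the horizon. At infinity $x=r+2M\log r+O(1)$, so $xW'/W=-k-2Mkr^{-1}\log r+O(r^{-1})\le-k$.
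\end{proof}

A \emph{solution} on $I$ is a real function $\phi\in C(I;H^1_{\rm loc})\cap C^1(I;L^2_{\rm loc})$ which satisfies \eqref{eNLW}, has $\cE<\infty$, and whose nonlinearity
\[
N=f|\phi|^{p-1}\phi
\]
lies in $L^1_{\rm loc}(I;L^2_{\rm loc})$. For $p<5$, the standard subcritical local theory and conservation of energy give a global solution for all data with $\cE<\infty$.

The multiplier identities below hold in this class. To see this, regard $\phi$ as a linear wave with source $-N$, approximate the data and source by smooth functions, and apply the chain rule to $|\phi|^{p+1}$. By finite speed of propagation, $\int(\jx^2e+D\phi^2)$ is locally bounded in time, so weights of at most quadratic growth are allowed.

By time reversal it is enough to estimate the solution for $t\ge0$. Unless stated otherwise, spatial integrals use $dx\,d\omega$ and time integrals run over $I\cap[0,\infty)$. Implicit constants depend only on $p$, the geometry and fixed parameters.

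\section{Densities and energy identities}\label{sDens}

Let $u=(t-x)/2$ and $v=(t+x)/2$, so that $\partial_u=\partial_t-\partial_x$ and $\partial_v=\partial_t+\partial_x$. Put
\[
H=\tfrac12V\phi^2+\tfrac12V_L|\nabla\phi|^2+\tfrac1{p+1}f|\phi|^{p+1},
\]
and let $H'$ be the same expression with $V',V_L',f'$ in place of $V,V_L,f$. Multiplying \eqref{eNLW} by $\phi_v$ and by $\phi_u$ gives, up to divergences on $\W$,
\[
\partial_u(\tfrac12\phi_v^2)+\partial_vH=H',\qquad \partial_v(\tfrac12\phi_u^2)+\partial_uH=-H' .
\]
Their average is $\partial_te=\partial_x(\phi_t\phi_x)$. Hence $E$ is conserved and, since $|\phi_t\phi_x|\le e$, energy travels in $x$ with speed at most one. For a weight $w(x)$ we obtain
\begin{align}
\frac d{dt}\int w(\tfrac12\phi_v^2+H)+\int\big(\tfrac12w'\phi_v^2-w'H-wH'\big)&=0,\label{eWv}\\
\frac d{dt}\int w(\tfrac12\phi_u^2+H)-\int\big(\tfrac12w'\phi_u^2-w'H-wH'\big)&=0.\label{eWu}
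\end{align}
The weights $(t\pm x)^2$ give the conformal identity
\begin{gather}
\EC=E+\int\Big(\tfrac14(t+x)^2\phi_v^2+\tfrac14(t-x)^2\phi_u^2+(t^2+x^2)H\Big)\ge\int(t-|x|)^2e,\label{eECpos}\\
\frac d{dt}\EC=2t\int(2H+xH').\label{eECder}
\end{gather}

\section{Three norms controlled by derivatives}\label{sNorms}

We need Hardy, Sobolev and Strichartz estimates. The first two are elementary; compare \cite[section 4]{BS}. Since $V(0)>0$, uniformly in $X\ge1$,
\begin{equation}\label{eHardy}
\int_{|x|\le X}\jx^{-2}\phi^2\lesssim\int_{|x|\le X}(\phi_x^2+V\phi^2),\qquad \int_\W\phi(t,x,\omega)^2\,d\omega\lesssim\jx E .
\end{equation}
On $\W$, and on $[R,2R]\times\W$ uniformly in $R$, we have respectively
\begin{equation}\label{eSob}
\|\phi\|_4^4\lesssim\|\phi\|_2^2\,\|L\phi\|_2^2,\qquad
\|\phi\|_6^6\lesssim\big(\|\phi_x\|_2^2+R^{-2}\|\phi\|_2^2\big)\|L\phi\|_2^4 .
\end{equation}

For the third, let $P=\partial_t^2-g^{ij}\partial_i\partial_j+(\text{lower order terms})$ on $[0,T]\times\R^3$. Suppose that $g^{ij}$ is uniformly elliptic and that all derivatives of the coefficients are bounded. The local Strichartz estimates \cite{Kap,Tat} state that
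\begin{gather}
\|\zeta\|_{L^5L^{10}}\lesssim\|\zeta(0)\|_{H^1}+\|\zeta_t(0)\|_{L^2}+\|P\zeta\|_{L^1L^2},\label{eStr1}\\
\|\zeta\|_{L^4L^4}+\|\zeta\|_{L^\infty H^{1/2}}+\|\zeta_t\|_{L^\infty H^{-1/2}}\lesssim\|P\zeta\|_{L^{4/3}L^{4/3}}\quad\text{if }\zeta(0)=\zeta_t(0)=0.\label{eStr2}
\end{gather}
The constants depend only on $T$ and the bounds on the coefficients.

\begin{lemma}\label{lStr}
Let $W\in H^1(\R^4)$ be supported in a fixed compact set, and let $PW=F_1+F_2$ with $F_1,F_2$ supported in the same set. Then $\|W\|_{L^4}\lesssim\|F_1\|_{H^{-1/2}(\R^4)}+\|F_2\|_{L^{4/3}}$.
\end{lemma}
\begin{proof}
Given a test function $F$, solve $P^*\zeta=F$ with zero data on a time interval containing the compact set in its interior. For the Fourier variables of time and space, $|\tau|\le\langle\xi\rangle+\tau^2/\langle\xi\rangle$. Hence \eqref{eStr2} bounds $\zeta$ in $L^4$ and in $H^{1/2}_{\rm loc}(\R^4)$ by $\|F\|_{L^{4/3}}$. Now use $\int WF=\int(F_1+F_2)\zeta$.
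\end{proof}

\section{Local decay}\label{sLoc}

As in \cite{BS2}, we use one Morawetz multiplier for all harmonics and reduce its positivity to an ordinary differential inequality. Here the inequality can be solved explicitly.

Let $g(x)$ satisfy $g'>0$, and let $g'$ and $z(x)$ be Lipschitz. Multiply \eqref{eNLW} by $g\phi_x+\frac12g'\phi$, and add and subtract $\partial_x(g'z\phi^2)$. Up to a divergence on $\W$, the result is
\begin{equation}\label{eMor}
\partial_tP^0-\partial_xP^1+\mathcal B=0,
\end{equation}
where
\begin{align*}
P^0&=\phi_t(g\phi_x+\tfrac12g'\phi),\qquad P^1=g(\tfrac12\phi_t^2+\tfrac12\phi_x^2-H)+\tfrac12g'\phi\phi_x+g'z\phi^2,\\
\mathcal B&=g'\Big(\phi_x+\Big(z+\frac{g''}{4g'}\Big)\phi\Big)^2+g'\mathfrak d\,\phi^2-\tfrac12gV_L'|\nabla\phi|^2+\frac{\nu}{p+1}|\phi|^{p+1},\\
\mathfrak d&=z'-\Big(z-\frac{g''}{4g'}\Big)^2-\frac{gV'}{2g'},\qquad \nu=\frac{p-1}2g'f-gf' .
\end{align*}

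\begin{lemma}\label{lMult}
One can choose $g$ bounded, with $g(0)=0$ and $g'+|g''|+|g'z|\lesssim\jx^{-2}$, so that $\mathfrak d$ has a positive lower bound on each compact set. Moreover $\nu>0$ everywhere, except on the Schwarzschild exterior with $p\le4/3$. In that case $\nu>0$ outside a compact interval $\mathcal K\subset(0,\infty)$, and $\nu\ge0$ everywhere if $p=4/3$.
\end{lemma}
\begin{proof}
We first describe how to continue the weights along an open end. Suppose that they are given up to $x_1>0$, that $z(x_1)<0$, and that $V'\le0$ and $f'\le0$ beyond $x_1$. With $c=-1/(2z(x_1))$, set
\[
z=-\frac1{2(x-x_1+c)},\qquad g'=\frac{c^2g'(x_1)}{(x-x_1+c)^2}\qquad(x\ge x_1).
\]
Then $g''/4g'=z$, so $\mathfrak d\ge z'>0$, and $\nu>0$. The reflected construction applies at a left end.

On a warped product, $U=-xV'/2$ is non-negative and not identically zero. Choose $x_1$ and $c_0>0$ with $\int_{-x_1}^{x_1}U=4c_0x_1$, and define $z_0$ by $z_0'=c_0-U$ and $z_0(\pm x_1)=\mp c_0x_1$. On $[-x_1,x_1]$ take $g=x$ and $z=\eta z_0$. Then $\nu>0$, and $\mathfrak d=\eta c_0+(1-\eta)U-\eta^2z_0^2>0$ for small $\eta>0$. Continue along both ends.

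On the Schwarzschild exterior, rescale so that $M=1$. For $x\le x_1$, with $x_1$ large, take
\[
g=r-3,\qquad z=-\frac{r^2-6r+12}{4r^3}<0 .
\]
Then $g'=D$, $g''/g'=2/r^2$, and
\begin{align*}
\mathfrak d&=\frac{(r-2)(r-6)^2}{4r^5}-\frac{(r^2-4r+12)^2}{16r^6}+\frac{(r-3)(3r-8)}{r^5}=\frac{3(r-2)^3(r+6)}{16r^6},\\
\nu&=\frac f{2r^2}\Big((3p-4)(r-2)^2+(r-4)^2\Big).
\end{align*}
The last bracket also equals $3(p-1)(r-2)^2-4(r-3)$, which is positive for $2<r\le3$. Continue along the open end.
\end{proof}

For $x_0\ge2$ define
\[
\cM_{x_0}(t)=\int_{|x|\le x_0}\big(\phi_x^2+\phi^2+x^2|\nabla\phi|^2+|\nu|\,|\phi|^{p+1}\big).
\]

\begin{proposition}\label{PLoc}
Under the hypotheses of Proposition \ref{PSchw} or \ref{PWarp}, $\int\cM_{x_0}\,dt\le C_{x_0}E$ for every $x_0$.
\end{proposition}
\begin{proof}
We have
\begin{equation}\label{eP}
|P^0|+|P^1|\lesssim e+\jx^{-2}\phi^2 .
\end{equation}
Thus \eqref{eMor} and \eqref{eHardy} give $\iint\mathcal B\le CE$ on every bounded time interval. The three quadratic terms of $\mathcal B$ are non-negative, and on compact sets their sum dominates $\phi_x^2+\phi^2+x^2|\nabla\phi|^2$. This finishes the proof if $\nu\ge0$.

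In the remaining case $p<4/3$, Sobolev embedding gives
\[
\int_{\mathcal K\times\W}|\phi|^{p+1}\lesssim E^{(p-1)/2}\|\phi\|^2_{H^1(\mathcal K\times\W)} .
\]
Since $0\notin\mathcal K$, the quadratic terms absorb this when $E$ is small.
\end{proof}

\section{Radial refinements}\label{sRad}

We now apply the weighted energy method of Dafermos and Rodnianski \cite{DR2}, with the range of weights used by Yang \cite{Y} for the defocusing equation. Its error terms lie away from the trapped set, so no regularity is lost. We state the estimates at $x\to+\infty$. At the other end, replace $x$ by $-x$ and exchange $u$ and $v$.

\begin{lemma}\label{lWeight}
Let $0<\gamma\le2$ be admissible. For $x_2$ large,
\begin{equation}\label{eRp}
\sup_t\int_{x\ge x_2}x^\gamma H+\iint_{x\ge x_2}x^{\gamma-1}\phi_v^2\lesssim\cE .
\end{equation}
If a larger exponent is also admissible, then $\iint_{x\ge x_2}x^{\gamma-1}H\lesssim\cE$. If the end is open and $\gamma<\min(2,p-1)$, then in addition, for large $R$,
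\begin{equation}\label{eRp2}
\sup_t\int_{x\ge x_2}x^{\gamma-2}\phi^2+\iint_{x\ge x_2}x^{\gamma-3}\phi^2+\frac1R\iint_{R/4\le x\le4R}\phi_u^2\lesssim\cE .
\end{equation}
\end{lemma}
\begin{proof}
Use \eqref{eWv} with a non-decreasing $w$ which vanishes for $x\le x_2-1$ and equals $x^\gamma$ for $x\ge x_2$. Proposition \ref{PLoc} controls the terms involving $H$ and $H'$ on $[x_2-1,x_2]$. Beyond $x_2$ they equal $x^{\gamma-1}(-\gamma H-xH')$, which is at least $(\gamma_1-\gamma)x^{\gamma-1}H$ if $\gamma_1\ge\gamma$ is admissible and $x_2$ is large. This proves the first two claims.

With the same $w$,
\[
\frac d{dt}\int wx^{-2}\phi^2-\int(wx^{-2})'\phi^2=2\int wx^{-2}\phi\phi_v .
\]
For $x\ge x_2$ we have $-(wx^{-2})'=(2-\gamma)x^{\gamma-3}$. The Cauchy--Schwarz inequality, \eqref{eRp} and Proposition \ref{PLoc} now bound the first two terms of \eqref{eRp2}.

For the last term use \eqref{eWu}. Take $w$ rising from $0$ to $1$ on $[x_2,x_2+1]$, equal to $1$ up to $R/4$, and falling linearly to $0$ at $4R$. On $[x_2,x_2+1]$, $\phi_u=\phi_v-2\phi_x$ is already controlled. The remaining errors are supported in $x\ge x_2$ and are $O(x^{-1}H+x^{-3}\phi^2)$ by \eqref{eSymb}, so they are controlled too.
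\end{proof}

\begin{lemma}\label{lInner}
The contribution to $\iint V_L\phi^4$ of any region $|x|\le x_0$, and that of the horizon end, is $O(\cE^2)$.
\end{lemma}
\begin{proof}
By \eqref{eSob},
\[
\int_{|x|\le x_0}\phi^4\lesssim\Big(\sup_{|x|\le x_0}\int_\W\phi^2\Big)\int_{|x|\le x_0}|L\phi|^2\lesssim\cM_{x_0}E,
\]
and Proposition \ref{PLoc} applies. At the horizon $V$ and $V_L$ are comparable, so \eqref{eHardy} and \eqref{eSob} give $\int V_L\phi^4\lesssim E\int|x|H$ over $x\le-x_2$. Apply Lemma \ref{lWeight} with $\gamma=2$.
\end{proof}

It remains to treat an open end, say $x\to+\infty$, which we divide dyadically. Fix a large $R$ and let $\varrho=r(R)\gtrsim R$. Let $\W_\varrho$ be $\W$ with the metric $\varrho^2d\omega^2$, with points $y$ and area element $dy$. \emph{From here to the end of section \ref{sAng}, angular derivatives and integrals refer to $\W_\varrho$.} The function $\psi=\phi/\varrho$ solves
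\begin{equation}\label{ePsi}
\psi_{uv}-a\Delta\psi+V\psi+b|\psi|^{p-1}\psi=0,\qquad a=\varrho^2V_L,\quad b=\varrho^{p-1}f .
\end{equation}
For $R/4\le x\le4R$, the functions $a$ and $b$ are comparable to $1$ and their $j$th derivatives are $O(R^{-j})$. Also $V_L\phi^4d\omega=a\psi^4dy$. Propositions \ref{PSchw} and \ref{PWarp} therefore follow by summation once we show that, for some $\kappa>0$,
\begin{equation}\label{eDyad}
\int_{\Omega_0}\psi^4\lesssim R^{-\kappa}(\cE+\cE^2),\qquad\Omega_0=\{t\ge0,\ R\le x\le2R\}.
\end{equation}
We use the density
\[
G=|\nabla\psi|^2+|\psi|^{p+1}+R^{-2}\psi^2 .
\]

\begin{proof}[Proof of \eqref{eDyad} for $p\ge2$]
Let $G_R(t)$ be the integral of $G$ over $R\le x\le2R$, and take spatial norms over the same set. For $\gamma<\min(2,p-1)$, Lemma \ref{lWeight} and \eqref{eSob} give
\[
\sup_tG_R\lesssim R^{-\gamma}\cE,\qquad\int G_R\,dt\lesssim R^{1-\gamma}\cE,\qquad\|\psi\|_6^6\lesssim EG_R^2 .
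\]
If $p\ge3$, take $\gamma=3/2$. Then $\|\psi\|_4^4\le\|\psi\|_2\|\psi\|_6^3\lesssim RE^{1/2}G_R^{3/2}$, whose time integral is $O(R^{-1/4}\cE^2)$.

If $2\le p<3$, let $\theta=(3-p)/(5-p)\in(0,\frac13]$. Interpolation between $L^{p+1}$ and $L^6$ gives $\|\psi\|_4^4\lesssim E^\theta G_R^{1+\theta}$, whose time integral is $O(R^{1-\gamma(1+\theta)}\cE^{1+2\theta})$. Since $(p-1)(1+\theta)>1$, the power of $R$ is negative for $\gamma$ close to $p-1$.
\end{proof}

\begin{remark}
The argument for $p\ge3$ also applies when $f=0$. It removes $L^\varepsilon$ from the linear $L^4$ estimate in \eqref{eBS}.
\end{remark}

\section{Angular refinements}\label{sAng}

Throughout this section $1<p<2$, so the solution is global. Since $6-2p>2$, we can fix $\gamma<p-1$ and $\alpha$ with
\begin{equation}\label{eAlpha}
\frac{p-1}{6-2p}<\alpha<\gamma-\frac{p-1}2 .
\end{equation}
We use a boost parameter, an interaction distance and a largest box size,
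\[
\Gamma=R^{\gamma/2},\qquad h=R^{(p-1)/2},\qquad\ell_0=R^\alpha .
\]
They satisfy $\Gamma\le h$, $h\Gamma\le R$ and $\ell_0=o(h)$ as $R\to\infty$. Points are written $Z=(u,v,y)$, with $dZ=du\,dv\,dy$. We enlarge $\Omega_0$ to
\[
\Omega_1=\{t\ge-R/16,\ R/2\le x\le3R\},\qquad\Omega=\{t\ge-R/8,\ R/4\le x\le4R\}.
\]
For $-R/8\le t\le0$, finite speed of propagation shows that the energy in $x\ge R/4$ is $O(R^{-2}\cE)$, and hence that the integral of $\psi^2$ there is $O(\cE)$. Together with Lemma \ref{lWeight}, this gives
\begin{equation}\label{eAB}
A:=\frac1R\int_\Omega(\psi_u^2+G)\lesssim\cE,\qquad B:=\frac1R\int_\Omega(\psi_v^2+G)\lesssim\Gamma^{-2}\cE .
\end{equation}

The next lemma limits the time for which potential and kinetic energy can occupy nearby angular positions.

\begin{lemma}[Interaction estimate]\label{lInt}
For $\tau>0$, with both integrals restricted to $Z,Z'\in\Omega_1$ and $\dist(y,y')\le h$,
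\begin{align}
\iint_{|v-v'|\le\tau}|\psi(Z)|^{p+1}\psi_u(Z')^2\,dZ\,dZ'&\lesssim\tau h\Gamma^{-1}(1+\cE)A,\label{eIntu}\\
\iint_{|u-u'|\le\tau}|\psi(Z)|^{p+1}\psi_v(Z')^2\,dZ\,dZ'&\lesssim\tau h\Gamma^{-1}(1+\cE)B.\label{eIntv}
\end{align}
\end{lemma}
\begin{proof}
From \eqref{eAB} we use only the symmetric consequences
\begin{equation}\label{eSym}
A+B\lesssim\cE,\qquad AB\lesssim\Gamma^{-2}\cE^2,\qquad R^{-1}\int_\Omega G\lesssim\Gamma^{-2}\cE .
\end{equation}
The argument is then unchanged when $u$ and $v$ are exchanged, so it suffices to prove \eqref{eIntu}.

\step1{Mass and momentum on null cones.}
Let $\chi(t,x)\in[0,1]$ be the square of a smooth function, compactly supported in $\Omega$ and equal to $1$ on $\Omega_1\cap\{t\le T\}$, with $|\chi_u|+|\chi_v|\lesssim R^{-1}\chi^{1/2}$. All bounds will be uniform in $T$. Let $\beta\ge0$ be smooth and compactly supported, with $\int\beta=1$ and $\beta\ge1/(8\tau)$ on $[-2\tau,2\tau]$. For a compactly supported density $F$, put
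\[
\av F(s,y)=\iint\beta(s-v)F(u,v,y)\,du\,dv .
\]
Then $\av{\partial_uF}=0$ and $\av{\partial_vF}=\partial_s\av F$. Define
\begin{gather*}
\rho=\av{\chi a^{-1}\psi_u^2},\qquad J=-2\av{\chi\psi_u\nabla\psi},\qquad S=4\av{\chi a\nabla\psi\otimes\nabla\psi},\\
n=\tfrac{2(p-1)}{p+1}\av{\chi b|\psi|^{p+1}},\qquad m=\av{\chi a\psi^2}.
\end{gather*}
These are smooth, compactly supported functions of $s$ with values in $L^1(\W_\varrho)$.

Multiplying \eqref{ePsi} by $2\chi a^{-1}\psi_u$ gives
\begin{equation}\label{eMass}
\partial_s\rho+\dv J=\mathfrak a:=\av{(\chi/a)_v\psi_u^2+\chi_u|\nabla\psi|^2+(\chi V/a)_u\psi^2+\tfrac2{p+1}(\chi b/a)_u|\psi|^{p+1}} .
\end{equation}
Multiplying \eqref{ePsi} by $4\nabla\psi$ gives
\[
2\partial_v(\psi_u\nabla\psi)+2\partial_u(\psi_v\nabla\psi)-4\dv(a\nabla\psi\otimes\nabla\psi)-\nabla\mathcal L=0,
\]
where, by a second use of the equation,
\[
\mathcal L=2\psi_u\psi_v-2a|\nabla\psi|^2-2V\psi^2-\tfrac4{p+1}b|\psi|^{p+1}=(\psi^2)_{uv}-a\Delta(\psi^2)+\tfrac{2(p-1)}{p+1}b|\psi|^{p+1}.
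\]
After multiplication by $-\chi$ and averaging, this becomes
\begin{equation}\label{eMom}
\partial_sJ+\dv S+\nabla(n-\Delta m+\mathfrak c)=\mathfrak b,
\end{equation}
with
\[
\mathfrak b=-2\av{(\chi_v\psi_u+\chi_u\psi_v)\nabla\psi},\qquad\mathfrak c=-2\av{\chi_u\psi\psi_v}.
\]

Write $\|\cdot\|$ for the norm in $L^1(ds\,dy)$. From \eqref{eMass}, $\sup_s\int\rho\,dy\le\|\mathfrak a\|\lesssim A$. In the same way, the multiplier $2\chi a^{-1}\psi_v$ shows that
\[
\int\av{\chi\big(|\nabla\psi|^2+a^{-1}V\psi^2+\tfrac2{p+1}a^{-1}b|\psi|^{p+1}\big)}\,dy
\]
has total variation $O(B)$ in $s$. Hence $\sup_s\int\tr S\,dy\lesssim B$. Since $|J|^2\le\rho\tr S$ and $\varrho\gtrsim R$, \eqref{eSym} and the Cauchy--Schwarz inequality yield
\begin{equation}\label{eSmall}
\sup_s\int|J|\,dy+\|\mathfrak b\|+\varrho^{-1}\big(\|\tr S\|+\|n\|\big)\lesssim\Gamma^{-1}\cE .
\end{equation}

\step2{The interaction functional.}
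Embed $\W$ isometrically in a Euclidean space, by Nash's theorem, and dilate by $\varrho$. Let
\[
k(y,y')=(h^2+|y-y'|^2)^{1/2},\qquad K=k^{-1}\mathrm{Id}-k^{-3}(y-y')\otimes(y-y')\ge0 .
\]
Thus $K$ is the Euclidean Hessian of $k$ in $y$. The second fundamental form of $\W_\varrho$ is $O(\varrho^{-1})$, so the intrinsic Hessian is the restriction of $K$ up to an error $O(\varrho^{-1})$. The $j$th derivatives of the embedding are $O(\varrho^{1-j})$, and $k\lesssim\varrho$. Therefore
\[
k^{-1}-C\varrho^{-1}\le\Delta_yk,\qquad|\Delta_yk|\lesssim k^{-1},\qquad|\Delta_y^2k|\lesssim k^{-3}.
\]
In the rest of this proof a prime denotes evaluation at the second point. Consider
\[
\mathcal I(s)=\iint(J\cdot\nabla_yk)\,\rho'\,dy\,dy' .
\]
By \eqref{eMass} and \eqref{eMom},
\begin{align*}
\frac{d\mathcal I}{ds}={}&\iint\Big((S:\nabla_y^2k)\rho'-K(J,J')\Big)+\iint\big((n+\mathfrak c)\Delta_yk-m\Delta_y^2k\big)\rho'\\
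&+\iint\big(\mathfrak b\rho'+J\mathfrak a'\big)\cdot\nabla_yk .
\end{align*}
Replace $\nabla_y^2k$ by $K$ in the first integral, at the cost of $O(\varrho^{-1})\rho'\tr S$, and symmetrize in $y$ and $y'$. The integrand becomes
\[
\tfrac12\big((S:K)\rho'+(S':K)\rho\big)-K(J,J').
\]
This is the average $\av\cdot$, taken in both points, of $2\chi\chi'K(\Xi,\Xi)$, where
\[
\Xi=(a/a')^{1/2}\psi_u'\nabla\psi-(a'/a)^{1/2}\psi_u\nabla\psi' .
\]
It is therefore non-negative. Integrating in $s$ and using \eqref{eSmall}, we find
\begin{equation}\label{eInt1}
\iiint\frac{n\rho'}k\le C\Gamma^{-1}\cE A+C\iiint\Big(\frac{|\mathfrak c|}k+\frac m{k^3}\Big)\rho' .
\end{equation}

\step3{Absorbing the lower order terms.}
The bound on $\chi_u$, together with $\Gamma/R\le1/h$ and $k\ge h$, gives
\[
\frac{|\mathfrak c|}k+\frac m{k^3}\lesssim\frac{\av{1_\Omega\psi_v^2}}{\Gamma R}+\frac{\Gamma m}{Rk^2}+\frac m{k^3}\lesssim\frac{\av{1_\Omega\psi_v^2}}{\Gamma R}+\frac m{hk^2}.
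\]
The first term contributes $O(\Gamma^{-1}BA)$ to \eqref{eInt1}. For the second, let $q=(p+1)/(p-1)$. Since $\av\chi\lesssim R$, Young's inequality gives
\[
\frac{Cm}{hk^2}\le\frac n{2k}+\frac{C_1R}{k\,(hk)^q}.
\]
The term containing $n$ is absorbed on the left of \eqref{eInt1}. A Euclidean ball of radius $\lambda$ meets $\W_\varrho$ in a set of area $O(\lambda^2)$, so
\[
\int\frac{dy}{k\,(hk)^q}\lesssim h^{1-2q}=h^{-1}R^{-2}.
\]
As $\|\rho\|\lesssim RA$, the remaining contribution is $O(h^{-1}A)$, which is $O(\Gamma^{-1}A)$. We conclude that
\[
\iiint\frac{n\rho'}k\,dy\,dy'\,ds\lesssim\Gamma^{-1}(1+\cE)A .
\]
On the region in \eqref{eIntu}, $k\le2h$ and $\int\beta(s-v)\beta(s-v')\,ds\gtrsim\tau^{-1}$. Letting $T\to\infty$ proves \eqref{eIntu}.
\end{proof}

To use Lemma \ref{lInt}, we bound $\int\psi^4$ locally by a product of potential and kinetic energies. We work in a frame which moves outward with the wave.

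\begin{definition}
The \emph{box} $Q(Z,\ell)$ is the ball of radius $\ell$ about $Z$ for the distance
\[
d(Z,Z')=\max\big(\Gamma|u-u'|,\ \Gamma^{-1}|v-v'|,\ \dist(y,y')\big).
\]
The boosted kinetic density, and the unit of action at scale $\ell$, are
\[
e_\Gamma=\Gamma^{-2}\psi_u^2+\Gamma^2\psi_v^2,\qquad\mu_\ell=\ell^{-(6-2p)/(p-1)} .
\]
\end{definition}

Since $\Gamma\ell_0=o(R)$, we have $Q(Z,32\ell_0)\subset\Omega_1$ for all $Z\in\Omega_0$ when $R$ is large.

\begin{lemma}\label{lBox}
There is a constant $C_0$ such that, for $Z\in\Omega_0$ and $0<\ell\le8\ell_0$,
\begin{equation}\label{eBox1}
\int_{Q(Z,\ell)}|\psi|^{p+1}\le C_0\mu_\ell+C_0\int_{Q(Z,2\ell)}e_\Gamma .
\end{equation}
If moreover
\begin{equation}\label{eGood}
\int_{Q(Z,4\ell)}|\psi|^{p+1}\le2C_0\mu_{4\ell},
\end{equation}
then
\begin{equation}\label{eBox2}
\int_{Q(Z,\ell)}\psi^4\lesssim\mu_\ell\int_{Q(Z,4\ell)}\big(e_\Gamma+|\psi|^{p+1}\big).
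\end{equation}
\end{lemma}
\begin{proof}
Centre the coordinates at $Z$. Put $\xi=\Gamma u/\ell$ and $\eta=v/(\Gamma\ell)$, divide normal coordinates on $\W_\varrho$ by $\ell$, and let $w=\ell^{2/(p-1)}\psi$. The box $Q(Z,j\ell)$ becomes a fixed set $Q_j$, and
\[
Pw:=w_{\xi\eta}-a\Delta w+\ell^2Vw=-b|w|^{p-1}w .
\]
Because $\Gamma\ell\lesssim R\lesssim\varrho$, the operator $P$, with time variable $\xi+\eta$, extends from $Q_4$ to an operator satisfying the hypotheses of section \ref{sNorms} uniformly. The integrals of $|\psi|^{p+1}$, $e_\Gamma$ and $\psi^4$ become those of $\mu_\ell|w|^{p+1}$, $\mu_\ell(w_\xi^2+w_\eta^2)$ and $\mu_\ell^2w^4$.

Let $0\le\zeta\le1$ be a cutoff and let $q=(p+1)/(p-1)$. Testing the equation against $\zeta^{2q}w$ gives
\begin{equation}\label{eCacc}
\int\zeta^{2q}\big(|\nabla w|^2+|w|^{p+1}\big)\lesssim\int\zeta^{2q}(w_\xi^2+w_\eta^2)+\int\zeta^{2q-2}w^2 .
\end{equation}
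Since $\zeta^{2q-2}w^2=(\zeta^{2q}|w|^{p+1})^{2/(p+1)}$, Young's inequality absorbs the last term up to a constant. This proves \eqref{eBox1}.

Now assume \eqref{eGood}, so that $\mathsf n=\int_{Q_4}|w|^{p+1}\lesssim1$. Apply Lemma \ref{lStr} to $\zeta w$, with $\zeta=1$ on $Q_1$ and supported in $Q_2$. Here $F_1=[P,\zeta]w$ and $F_2=-\zeta b|w|^{p-1}w$. Using $\|F_1\|_{H^{-1/2}}^2\le\|F_1\|_{H^{-1}}\|F_1\|_{L^2}$ and $4p/3\le p+1$, we get
\[
\int_{Q_1}w^4\lesssim\|w\|_{L^2(Q_2)}^2\|w\|_{H^1(Q_2)}^2+\mathsf n^{4p/(p+1)} .
\]
We have $\|w\|^2_{L^2(Q_4)}\lesssim\mathsf n^{2/(p+1)}$, and \eqref{eCacc} with a larger cutoff controls $\nabla w$ on $Q_2$. Hence
\[
\int_{Q_1}w^4\lesssim\int_{Q_4}(w_\xi^2+w_\eta^2)+\mathsf n^{4/(p+1)}+\mathsf n^{4p/(p+1)} .
\]
Both exponents are at least $1$ and $\mathsf n\lesssim1$, so \eqref{eBox2} follows.
\end{proof}

\begin{proof}[Proof of \eqref{eDyad} for $1<p<2$]
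For $Z\in\Omega_0$, let $\ell(Z)$ be the largest of $\ell_0,\ell_0/2,\ell_0/4,\dots$ for which \eqref{eGood} holds. It exists because $\mu_\ell\to\infty$ as $\ell\to0$. For each $\ell$, choose a maximal $\ell$-separated family $\{Z_i\}$ in the set where $\ell(Z)=\ell$. The boxes $Q(Z_i,\ell)$ cover this set. The boxes $Q_i^*=Q(Z_i,16\ell)$ have bounded overlap, since boxes of radius comparable to $\ell$ have volume comparable to $\ell^4$.

For $\ell=\ell_0$, \eqref{eBox2} and \eqref{eAB} give
\[
\sum_i\int_{Q(Z_i,\ell_0)}\psi^4\lesssim\mu_{\ell_0}\int_\Omega\big(e_\Gamma+|\psi|^{p+1}\big)\lesssim\mu_{\ell_0}R\,\cE .
\]

For $\ell<\ell_0$, condition \eqref{eGood} fails at scale $2\ell$. Combining this with \eqref{eBox1} at scale $8\ell$,
\[
2C_0\mu_{8\ell}<\int_{Q(Z_i,8\ell)}|\psi|^{p+1}\le2C_0\int_{Q_i^*}e_\Gamma .
\]
Inserting both inequalities in \eqref{eBox2} gives the product bound
\[
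\int_{Q(Z_i,\ell)}\psi^4\lesssim\int_{Q_i^*}|\psi|^{p+1}\int_{Q_i^*}e_\Gamma .
\]
For large $R$ we have $32\ell\le h$. Sum over $i$, and apply \eqref{eIntu} with $\tau=32\ell\Gamma$ and \eqref{eIntv} with $\tau=32\ell/\Gamma$:
\begin{align*}
\sum_i\int_{Q(Z_i,\ell)}\psi^4&\lesssim\iint_{\substack{Z,Z'\in\Omega_1\\ d(Z,Z')\le32\ell}}|\psi(Z)|^{p+1}e_\Gamma(Z')\,dZ\,dZ'\\
&\lesssim\ell h(1+\cE)(\Gamma^{-2}A+B)\lesssim\ell h\Gamma^{-2}(\cE+\cE^2).
\end{align*}
The sum over $\ell$ is geometric, so
\[
\int_{\Omega_0}\psi^4\lesssim\Big(R^{1-\alpha\frac{6-2p}{p-1}}+R^{\alpha+\frac{p-1}2-\gamma}\Big)(\cE+\cE^2).
\]
Both exponents are negative by \eqref{eAlpha}. This completes the proof of Propositions \ref{PSchw} and \ref{PWarp}.
\end{proof}

\section{Temporal refinements}\label{sTemp}

We return to $\phi$ and to the original metric on $\W$. As in \cite{BSt,BS}, we localize the Morawetz estimate inside the light cone and close a bootstrap argument for the conformal charge. We avoid propagating angular regularity through the nonlinear flow. At time $T$, angular frequencies below $e^{\delta T}$ are trapped for only a small fraction of $T$, while higher frequencies receive almost no energy from the nonlinearity. Lemmas \ref{lTrap} and \ref{lSmooth} make these two statements precise. A logarithmic loss is also traded for a loss in time in \cite{MWY1,MWY2}, for more regular data.

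\begin{proof}[Proof of Proposition \ref{PConf}]
Under the hypotheses, $\gamma=2$ is admissible at both ends and $\nu>0$. Constants may now depend on an upper bound for $E$. Let $\sigma=(5-p)/4$. We will choose a small $\delta>0$, then a large $\lambda_0$, and then a large $T_0$. The letter $T$ runs over $T_0,2T_0,4T_0,\dots$. Constants are independent of these three parameters unless marked $C_*$.

\step1{Localization inside the light cone.}
Let $Y(t)=\sup_{[0,t]}\EC$. By \eqref{eECder}, for some fixed $x_0$,
\begin{equation}\label{eGrow}
\frac d{dt}\EC\le Ct\int_{|x|\le x_0}H\le Ct\Big(\cM_{x_0}+\int_{|x|\le1}|\nabla\phi|^2\Big).
\end{equation}
In particular $Y(t)\lesssim(1+t^2)\cE$. Put
\[
\Theta_T=\int_{T/2}^{4T}\int_{|x|\le t/2}e .
\]
For $t\le t_1$, the energy in $|x|\le t/2$ at time $t$ is at most the energy in $|x|\le t_1-t/2$ at time $t_1$. Hence, by \eqref{eECpos},
\[
\int_0^{t_1}t\int_{|x|\le t/2}e\ dt\le2\int(t_1-|x|)^2e(t_1)\le2\EC(t_1).
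\]
It follows that
\begin{equation}\label{eTheta}
\sum_{T\le T_1}T\Theta_T\lesssim Y(4T_1).
\end{equation}
Next multiply \eqref{eMor} by a non-negative cutoff at scale $T$ which equals $1$ on $[2T/3,3T]\times[-T/8,T/8]$ and is supported in $[T/2,4T]\times[-T/4,T/4]$. Since $\mathcal B\ge0$, \eqref{eP} and \eqref{eHardy} give
\begin{equation}\label{eLocMor}
\int_{2T/3}^{3T}\cM_{x_0}\,dt\lesssim T^{-1}\Theta_T .
\end{equation}
Only the last term of \eqref{eGrow} remains. For each $T$, split $\phi=\phi^{\rm lo}+\phi^{\rm hi}$ according to whether $L\le e^{\delta T}$ or $L>e^{\delta T}$.

\step2{Angular frequencies below $e^{\delta T}$.}
Expand in an orthonormal eigenbasis of $L$, and write $\phi_\lambda$, $N_\lambda$ for the coefficients along an eigenfunction with eigenvalue $\lambda$. The modes $\lambda\le\lambda_0$ are controlled directly by \eqref{eLocMor}.

For $\lambda_0<\lambda\le e^{\delta T}$ we apply Lemma \ref{lTrap} to $\theta(t)\chi(x)\phi_\lambda$. Here $\theta$ is a cutoff at scale $T$, equal to $1$ on $[T,2T]$ and supported in $[2T/3,3T]$, and $\chi$ equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. The sources are
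\[
F_1=-\theta[\partial_x^2,\chi]\phi_\lambda,\qquad F_2=\chi[\partial_t^2,\theta]\phi_\lambda+(V_L-V)\theta\chi\phi_\lambda,\qquad F_3=-\theta\chi N_\lambda .
\]
We sum over the modes, using $\log\lambda\le\delta T$. By \eqref{eLocMor}, $F_1$ contributes $O(\delta\Theta_T)$. The commutator in $F_2$ carries a factor $T^{-1}$ and contributes $O(\delta^2\Theta_T)$. The rest of $F_2$ contributes $O(\lambda_0^{-1}\Theta_T)$, since $(\log\lambda)^2\lesssim\lambda_0^{-1}\lambda^2$. For $F_3$ we use $(\log\lambda)^2\lesssim\lambda_0^{-\sigma}\lambda^{2\sigma}$. Minkowski's inequality, Lemma \ref{lSmooth} with $X=2$, and finite speed of propagation then bound its contribution by $O(\lambda_0^{-\sigma}\Theta_T)$. Altogether,
\begin{equation}\label{eLo}
\int_T^{2T}\int_{|x|\le1}|\nabla\phi^{\rm lo}|^2\lesssim\big(\delta+\lambda_0^{-\sigma}+\lambda_0^2T^{-1}\big)\Theta_T .
\end{equation}

\step3{Angular frequencies above $e^{\delta T}$.}
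Let $X=\sigma\delta T/(2C_1)$, with $C_1$ from Lemma \ref{lSmooth}. That lemma gives
\[
\|N^{\rm hi}\|_{L^1([0,2T];L^2(|x|\le2X))}\lesssim Te^{-\sigma\delta T/2}E^{1/2}.
\]
The function $\phi^{\rm hi}$ solves the linear equation with source $-N^{\rm hi}$. Integrate its energy density against the cutoff which equals $1$ for $|x|\le X$ and falls linearly to $0$ at $|x|=2X$. Since $\phi_t\phi_x=\frac14(\phi_v^2-\phi_u^2)$, the total inward flux is at most $X^{-2}c_T$, where
\[
c_T=\int_0^\infty\Big(\int_{X\le x\le2X}x\phi_v^2+\int_{X\le-x\le2X}|x|\phi_u^2\Big)dt .
\]
By \eqref{eRp} with $\gamma=2$, $\sum_Tc_T\lesssim\cE$. For $0\le t\le2T$ we obtain
\[
\int_{|x|\le1}|\nabla\phi^{\rm hi}(t)|^2\lesssim E_0[\phi^{\rm hi}](0)+X^{-2}c_T+Te^{-\sigma\delta T/2}E .
\]
The sum of $T^2$ over those $T$ with $e^{\delta T}<\lambda$ is $O(\delta^{-2}\log^2\lambda)$. Therefore
\begin{equation}\label{eHi}
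\sum_TT\int_T^{2T}\int_{|x|\le1}|\nabla\phi^{\rm hi}|^2\le C_*\big(\cE+E_0[(\log L)\phi](0)\big).
\end{equation}

\step4{Closing the bootstrap.}
Integrate \eqref{eGrow} and insert \eqref{eTheta}--\eqref{eHi}. For $T_1\in\{T_0,2T_0,\dots\}$,
\[
Y(2T_1)\le C_*\big(\cE+E_0[(\log L)\phi](0)\big)+C\big(\delta+\lambda_0^{-\sigma}+\lambda_0^2T_0^{-1}\big)Y(4T_1).
\]
Choose the parameters so that the last coefficient is at most $1/8$, and iterate. Since $Y$ grows at most quadratically, $8^{-j}Y(2^{j+1}T_1)\to0$. This proves \eqref{eConf}.

\step5{Failure for $p<3$ on the Schwarzschild exterior.}
Let $\zeta\in C_c^\infty(-1,1)$ take values in $[0,1]$ and equal $1$ on $[-\frac12,\frac12]$. Take the radial data $\phi=\eta\zeta(x-X)$, $\phi_t=-\phi_x$, with $0<\eta\le1$ and $X$ large and fixed. The solution vanishes for $x-t>X+1$. In the strip $|x-t-X|\le1$, d'Alembert's formula and a continuity argument give
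\[
|\phi-\eta\zeta(x-t-X)|\le C\eta\Big(X^{-2}+\eta^{p-1}\int_X^{X+t}s^{1-p}\,ds\Big)
\]
as long as the right side is at most $\eta/2$. At such times $t\ge X$, the potential energy alone gives $\EC(t)\gtrsim\eta^{p+1}t^{3-p}$. The right side of \eqref{eConf} is $O(\eta^2)$.

If $2<p<3$, the condition holds for all $t$, and $\EC$ is unbounded. If $p\le2$, take $t$ large and $\eta^{p-1}=t^{p-5/2}$. The condition then holds up to time $t$, and $\EC(t)\gtrsim t^{1/2}\eta^2$. In both cases \eqref{eConf} fails.
\end{proof}

\subsection{Summary of estimates}

For every $p>1$ on the warped products of section \ref{sSetup}, and on the Schwarzschild exterior if $p\ge4/3$ or $E$ is small,
\[
\int_I\int_{|x|\le x_0}\big(\phi^2+\phi_x^2+x^2|\nabla\phi|^2\big)\,dt\le C_{x_0}E,\qquad\int_{\{t\in I\}}|\tilde\phi|^4\,d^4\mathrm{vol}\le C(\cE+\cE^2).
\]
Under the hypotheses of Proposition \ref{PConf}, \eqref{eECpos} also gives
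\[
\int H+\int_{|x|\le|t|/2}e\le\frac{C(E)}{1+t^2}\big(\cE+E_0[(\log L)\phi](0)\big).
\]

\appendix
\section{Estimates at high angular frequency}

The first lemma is a form of the known logarithmic estimate at a hyperbolic trapped set \cite{BZ,BH,MMTT}. We include a proof because the single logarithm in front of $F_1$ is essential above. The second lemma says that a subcritical nonlinearity gains regularity.

\begin{lemma}\label{lTrap}
Let $\lambda\ge2$, and let $\zeta\in H^1(\R^2)$ satisfy $(\partial_t^2-\partial_x^2+\lambda^2V_L)\zeta=F_1+F_2+F_3$. Suppose that all four functions have compact support in $\{|x|\le2\}$, and that $F_1=0$ for $|x|<1$. Then
\[
\lambda^2\|\zeta\|_{L^2}^2\lesssim(\log\lambda)\|F_1\|_{L^2}^2+(\log\lambda)^2\Big(\|F_2\|_{L^2}^2+\sum_{j\in\mathbb Z}\|F_3\|^2_{L^1([j,j+1];L^2)}\Big).
\]
\end{lemma}

\begin{lemma}\label{lSmooth}
Let $1<p<5$ and $\sigma=(5-p)/4$. There is $C_1>0$ such that, for $X\ge1$ and every time interval $I_1$ of length one,
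\[
\|L^\sigma N\|^2_{L^1(I_1;L^2(|x|\le X))}\le C(E)\,e^{C_1X}\sup_{t\in I_1}\int_{|x|\le X+2}e .
\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lTrap}]
We first remove $F_3$. Solve the equation forward from zero data with source $1_{[j,j+1]}F_3$, and cut the solution off smoothly between times $j+1$ and $j+2$. The result is supported in $|x|\le4$. By the energy estimate, $\lambda$ times its $L^2$ norm and the $L^2$ norm of the cutoff error are both $O(\|F_3\|_{L^1([j,j+1];L^2)})$. These functions have bounded overlap. Subtracting their sum reduces the lemma to the case $F_3=0$, with supports in $|x|\le4$.

After a Fourier transform in $t$, we must consider $w''+qw=F$, where $q=\tau^2-\lambda^2V_L$ and $w$ is supported in $[-4,4]$. We may take $w$ real. On $[-5,5]$, both $xq'$ and $q-q(0)$ are comparable to $\lambda^2x^2$, and $|q''|\lesssim\lambda^2$. With a large constant $C_2$, put
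\[
X=\min\Big(5,\ C_2\big(\lambda^{-1}+\lambda^{-2}|q(0)|\big)^{1/2}\Big),\qquad\Lambda=\|F\|_2+\int_{|x|>X}|x|^{-1/2}|F|\,dx .
\]
Since $X\ge\lambda^{-1/2}$, the Cauchy--Schwarz inequality and Plancherel's theorem reduce the lemma to
\begin{equation}\label{eODE}
\lambda^2\|w\|_2^2\lesssim\Lambda^2\log\lambda .
\end{equation}

For $X<|x|\le5$, $q$ is comparable to $\lambda^2x^2$. The substitution $W=q^{1/4}w$, $ds=q^{1/2}dx$ gives
\[
W_{ss}+W=q^{-3/4}F+O(\lambda^{-2}x^{-4})W,\qquad\int\lambda^{-2}x^{-4}\,ds\lesssim\lambda^{-1}X^{-2}\le1 .
\]
Integrating inward from $x=\pm5$, Gronwall's inequality yields $|W|+|W_s|\lesssim\lambda^{-1/2}\Lambda$. Thus
\[
|w|\lesssim\lambda^{-1}|x|^{-1/2}\Lambda,\qquad|w'|\lesssim|x|^{1/2}\Lambda\qquad(|x|\ge X),
\]
which proves \eqref{eODE} on this region.

On $[-X,X]$, multiply the equation by $xw'+w/2$. The boundary terms are $O(X^2\Lambda^2)$. With norms taken over $[-X,X]$,
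\[
\|w'\|^2+\lambda^2\|xw\|^2\lesssim X^2\Lambda^2+\Lambda\big(X\|w'\|+\|w\|\big).
\]
The left side controls $\lambda\|w\|^2$, because $X\ge\lambda^{-1/2}$. Multiplying the equation by $w$ shows that $|q(0)|\,\|w\|^2$ obeys the same bound. Hence $\lambda^2X^2\|w\|^2$ may be added on the left. Since $1\le\lambda X^2$, the last term on the right can be absorbed, and $\lambda\|w\|\lesssim\Lambda$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lSmooth}]
We have $|\nabla N|\lesssim|\phi|^{p-1}|\nabla\phi|$. Interpolate between $L^{10/p}(\W)$ and $W^{1,10/(p+4)}(\W)$, and apply H\"older's inequality. On any interval in $x$, this gives
\begin{equation}\label{eNsm}
\|L^\sigma N\|_2\lesssim\|\phi\|_{10}^{p-\sigma}\|L\phi\|_2^\sigma .
\end{equation}
Here $p-\sigma=5(1-\sigma)<5$, so it suffices to bound $\phi$ in $L^5L^{10}$.

Let $I_1=[t_0,t_0+1]$ and fix an integer $j$ with $|j|\le X$. Rescale as in \eqref{ePsi}, now with $\varrho=V_L(j)^{-1/2}$. On $|x-j|\le2$ the linear operator has uniformly smooth coefficients in normal coordinates, $a$ is comparable to $1$, and $\varrho\gtrsim1$. Both $\varrho$ and $b$ are at most $Ce^{CX}$. Let $\mathsf m$ be the supremum over $I_1$ of $\|\psi\|_{H^1}+\|\psi_t\|_2$ on this region. By \eqref{eHardy},
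\[
\mathsf m^2\lesssim X^2\sup_{t\in I_1}\int_{|x|\le X+2}e\le X^2E .
\]
On a subinterval of $I_1$ of length $\theta$, let $\mathsf s$ be the $L^5L^{10}$ norm of $\psi$ over $|x-j|\le2-(t-t_0)$. By \eqref{eStr1}, a partition of unity and finite speed of propagation, $\mathsf s$ is finite and
\[
\mathsf s\lesssim\mathsf m+e^{CX}\big\||\psi|^p\big\|_{L^1L^2}\lesssim\mathsf m+e^{CX}\theta^\sigma\mathsf m^\sigma\mathsf s^{p-\sigma}.
\]
A continuity argument gives $\mathsf s\lesssim\mathsf m$ when $e^{CX}\theta^\sigma\mathsf m^{p-1}$ is small. At most $C(E)e^{C'X}$ such subintervals cover $I_1$. Summing over them and over $j$, undoing the scaling, and using \eqref{eNsm} proves the lemma.
\end{proof}

\end{document}
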